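\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\cone}{\mathsf{B}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\textbf{Clifford modules, Betti cones and pure resolutions\\ over complete intersections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the cone of Betti tables of a graded complete intersection, over any given field, depends only on the number of variables and on the degrees of the equations. In characteristic zero we then construct modules of finite length with infinite pure resolutions over every hypersurface ring, of any degree and dimension. For cubic hypersurfaces we determine exactly which degree sequences occur.
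\end{abstract}

\noindent \textbf{Keywords -} Boij--S\"oderberg theory, complete intersections, Clifford algebras, pure resolutions

\tableofcontents

\section*{Introduction}

Boij--S\"oderberg theory (\cite{bs,efw,es}) describes the Betti tables of graded modules over a polynomial ring up to scalar multiples: they form a cone spanned by the tables of \emph{pure} resolutions. Over a singular ring most resolutions are infinite, and much less is known. Two questions already arise for a hypersurface ring $S/(f)$. Does the cone depend on the form $f$, or only on its degree? And which infinite pure resolutions exist?

We answer the first question for all complete intersections. Given two of them, $R$ and $R'$, with the same number of variables and equations of the same degrees, we use Clifford modules for the \emph{differences} of the equations to produce a bimodule that is free on both sides, with bases in degree zero (Theorem \ref{bimodule}). Tensoring with it multiplies every Betti table by one fixed integer. It follows that \emph{two graded complete intersections over the same field have the same cone of Betti tables if and only if they have the same embedding dimension and equations of the same degrees} (Theorem \ref{cones}). There is no hypothesis on the field, the singularities or the modules.

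The second question is thereby reduced to the equation $x^e=0$. Over a hypersurface ring of degree $e$ and dimension $m$, the degrees $d_0<d_1<\cdots$ of an infinite pure resolution must satisfy
$$d_{i+2}\geq d_i+e \quad \textrm{for all } i, \qquad d_{i+2}=d_i+e \quad \textrm{for } i\geq m$$
(Proposition \ref{necessary}). In characteristic zero we realize every such sequence for which each gap $d_{i+1}-d_i$ before the periodic range is either $1$ or at least $e-1$ (Theorem \ref{existence}). The modules are sums of Eisenbud--Fl\o ystad--Weyman modules, on which $x$ acts by a sum of operators commuting up to a root of unity. The restriction on the gaps is empty for $e\leq 3$. So \emph{over any cubic hypersurface the displayed conditions are necessary and sufficient} (Corollary \ref{cubics}). An appendix collects the properties of Pieri maps that we need.\\

\noindent \textbf{Earlier work.} Berkesch, Burke, Erman and Gibbons \cite{bbeg} computed the cone for $k[x]/(x^e)$ and for quadrics in two variables, where the answer turns out to be independent of the quadric. They also treated maximal Cohen--Macaulay modules over arbitrary hypersurfaces. Kummini and Sam \cite{ks} treated Cohen--Macaulay modules over rational normal curves, and Eisenbud and Erman \cite{ee} treated perfect complexes over more general graded rings. See \cite{ajk} for recent work on the purity of extremal rays. For local hypersurfaces, Berkesch, Erman, Kummini and Sam \cite[Conj.~1.6]{beks} conjectured a description of the closed cone of Betti sequences that involves only the embedding dimension and the multiplicity. Theorem \ref{cones} is the graded counterpart of this independence, in every codimension and without taking closures.

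Erman and Sam \cite[\S 3]{ersa} observed that pure resolutions over the quadric $x^2=0$ can be obtained from \cite{efw}, and pointed out the difficulty of deforming them to other quadrics. Sam and VandeBogert \cite{sv} later constructed pure resolutions over quadrics directly, so our existence theorem is of interest for $e\geq 3$.

Section \ref{clifford} is due to Herzog, Ulrich and Backelin \cite{hub}, building on the theory of generalized Clifford algebras (see \cite{ch}). Eisenbud and Schreyer \cite{esabel} used Ulrich sheaves to compare cones of \emph{cohomology} tables. The idea of comparing a regular sequence with pure powers through commuting forms with noncommutative coefficients appears in the proof of the Eisenbud--Green--Harris conjecture in characteristic zero announced in \cite{oai}, which concerns Hilbert functions of ideals. Maps between pure resolutions over a polynomial ring were studied in \cite{poset}.\\

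\noindent \textbf{What is left open.} For $e\geq 4$ our classification is incomplete: we do not know whether the necessary conditions above are always sufficient. We also do not determine all the extremal rays of the cone. For $e\geq 3$ and $m\geq 1$ they are not all pure (\cite[\S 1]{bbeg}).\\

\noindent \textbf{Notations and conventions.}
\begin{itemize}
\item $k$ is a field, variables have degree $1$, and modules are graded and finitely generated.
\item A \emph{complete intersection of type} $(n;e_1,\dots,e_c)$, where $2\leq e_1\leq\dots\leq e_c$, is the quotient of a polynomial ring in $n$ variables over $k$ by a regular sequence of forms of degrees $e_1,\dots,e_c$. For the type $(m+1;e)$ we speak of a \emph{hypersurface ring of degree $e$ and dimension $m$}.
\item The Betti table $\beta^R(M)$ has entries $\beta^R_{i,j}(M)=\dim_k\Tor^R_i(M,k)_j$. The cone $\cone(R)$ consists of the finite nonnegative rational combinations of Betti tables of $R$-modules. The Hilbert series of $M$ is $H_M(t)$.
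\item For $\lambda,\mu\in\mathbb{Z}^m$ we write $|\lambda|=\sum_i\lambda_i$, and $\lambda\leq\mu$ means $\lambda_i\leq\mu_i$ for all $i$. The set $\mathbb{N}$ contains $0$.
\end{itemize}

\section{Clifford modules of forms}\label{clifford}

We recall, with proofs, the results of \cite{hub} that we use.

\begin{df}
Let $h$ be a form of degree $e\geq 1$ in a polynomial ring. A \emph{Clifford module} for $h$ is a square matrix $\Gamma$ of linear forms, of positive size, such that $\Gamma^e=h\cdot\id$.
\end{df}

The coefficients of $\Gamma$ define a representation of the generalized Clifford algebra of $h$.

\begin{lem}\label{qbinomial}
Let $K$ be a field and $\zeta\in K$ a root of the $e$-th cyclotomic polynomial. If elements $u_1,\dots,u_r$ of a $K$-algebra satisfy $u_ju_i=\zeta u_iu_j$ for $i<j$, then $(\sum_i u_i)^e=\sum_i u_i^e$.
\end{lem}

\begin{pf}
By induction we may take $r=2$. The coefficient of $u_1^iu_2^{e-i}$ is a Gaussian binomial coefficient evaluated at $\zeta$. For $0<i<e$ this polynomial is divisible over $\mathbb{Z}$ by the $e$-th cyclotomic polynomial.
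\end{pf}

\begin{prop}\label{cliffexists}
Every form $h$ of degree $e\geq 1$ has a Clifford module.
\end{prop}

\begin{pf}
Let $K=k(\zeta)$, with $\zeta$ as in Lemma \ref{qbinomial}. Write $h=\sum_{i=1}^r\prod_{j\in\mathbb{Z}/e}\ell_{ij}$, with the $\ell_{ij}$ linear. On a basis $(v_j)_{j\in\mathbb{Z}/e}$ put $C_iv_j=\ell_{ij}v_{j+1}$ and $Dv_j=\zeta^jv_j$. Then $C_i^e=\prod_j\ell_{ij}$, $D^e=1$ and $DC_i=\zeta C_iD$. By the lemma,
$$\Gamma=\sum_{i=1}^r D^{\otimes(i-1)}\otimes C_i\otimes\id^{\otimes(r-i)}$$
satisfies $\Gamma^e=h$. Now restrict scalars from $K$ to $k$.
\end{pf}

\begin{prop}\label{ulrich}
Let $h_1,\dots,h_n$ be a regular sequence of forms of positive degree in a polynomial ring $T$. There are an integer $N>0$ and a Cohen--Macaulay $T$-module $U$, annihilated by all the $h_i$, with $H_U(t)=N/(1-t)^{\dim T-n}$.
\end{prop}

\begin{pf}
Choose a Clifford module $\Gamma_i$ for $h_i$, of size $N_i$, and let $L$ be the tensor product of the $n$ complexes $\Gamma_i:T(-1)^{N_i}\to T^{N_i}$. Each $h_i$ is null-homotopic on $L$, so the homology of $L$ is supported in codimension at least $n$. Since $L$ has length $n$, the acyclicity lemma \cite{ps} shows that it resolves $U=\mathrm{H}_0(L)$. Thus $U$ is perfect of codimension $n$, and it has the stated Hilbert series with $N=\prod_iN_i$.
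\end{pf}

\section{Betti cones of complete intersections}

In this section $k$ is arbitrary.

\subsection{A bimodule that is free on both sides}

Let $R=S/(f_1,\dots,f_c)$ and $R'=S'/(g_1,\dots,g_c)$ be complete intersections of the same type, with $S=k[x_1,\dots,x_n]$, $S'=k[y_1,\dots,y_n]$ and $\deg f_i=\deg g_i$.

\begin{thm}\label{bimodule}
There are an integer $N>0$ and a graded $R\otimes_kR'$-module $B$ such that $B\simeq R^N$ as a graded $R$-module and $B\simeq R'^N$ as a graded $R'$-module.
\end{thm}

\begin{pf}
Extend the two sequences to homogeneous systems of parameters $f_1,\dots,f_n$ of $S$ and $g_1,\dots,g_n$ of $S'$. Replacing the added elements by powers, we may assume $\deg f_i=\deg g_i$ for all $i$. Put $T=S\otimes_kS'$ and $h_i=f_i-g_i$. The ring
$$T/(h_1,\dots,h_n,x_1,\dots,x_n)=S'/(g_1,\dots,g_n)$$
has finite length. Hence $h_1,\dots,h_n$ is a regular sequence, and $T/(h_1,\dots,h_n)$ is finite over $S$.

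Let $U$ be given by Proposition \ref{ulrich}. It is finite over $S$ and Cohen--Macaulay of dimension $n$, hence free over $S$. Its Hilbert series is $N/(1-t)^n$, so $U\simeq S^N$. By symmetry $U\simeq S'^N$. Since $f_i$ and $g_i$ act in the same way on $U$, the module
$$B=U/(f_1,\dots,f_c)U=U/(g_1,\dots,g_c)U$$
has the required properties.
\end{pf}

\begin{cor}\label{transport}
The functor $\Phi=B\otimes_{R'}(-)$ from $R'$-modules to $R$-modules is exact, and for every $R'$-module $M$,
$$\beta^R(\Phi M)=N\beta^{R'}(M),\qquad \beta^S(\Phi M)=N\beta^{S'}(M),\qquad H_{\Phi M}=NH_M.$$
In particular, $\Phi$ preserves dimension and depth.
\end{cor}

\begin{pf}
Exactness and the last equality follow from $B\simeq R'^N$. From $B\simeq R^N$ we get $\Phi(R'(-j))\simeq R(-j)^N$, so $\Phi$ sends a free resolution of $M$ to a free resolution of $\Phi M$. A homogeneous element of $R'$ of positive degree acts on $B\simeq R^N$ by a matrix of forms of that same degree. Hence minimal resolutions go to minimal resolutions, which proves the first equality. The second follows in the same way from $\Phi M=U\otimes_{S'}M$. Finally, dimension is determined by the Hilbert series, and depth by the projective dimension over the polynomial ring.
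\end{pf}

\subsection{Comparison of the cones}

\begin{thm}\label{cones}
Let $R$ and $R'$ be complete intersections over $k$. Then $\cone(R)=\cone(R')$ if and only if $R$ and $R'$ have the same type. In that case the subcones spanned by the modules of any given dimension and depth also agree.
\end{thm}

\begin{pf}
If the types agree, apply Corollary \ref{transport} in both directions.

For the converse we use an observation from \cite[\S 1]{bbeg}. Let $n$ be the embedding dimension of $R$. A module $M$ generated in degree $0$ satisfies $\beta_{1,1}\leq n\beta_{0,0}$, with equality exactly when $M$ is a sum of copies of $k$. Consider the elements of $\cone(R)$ with $\beta_{0,0}=1$ and $\beta_{0,j}=0$ for $j\neq 0$. They are combinations of tables of modules generated in degree $0$, so $\beta^R(k)$ is the unique one that maximizes $\beta_{1,1}$. The cone therefore determines
$$\Big(\sum_{i,j}(-1)^i\beta^R_{i,j}(k)\,t^j\Big)^{-1}=H_R(t)=\frac{\prod_i(1-t^{e_i})}{(1-t)^n}.$$
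As all $e_i\geq 2$, this series determines the type.
\end{pf}

\begin{rmk}\emph{The functor $\Phi$ commutes with taking syzygies. So for each $r$ the cone spanned by the $r$-th syzygy modules also depends only on the type, and may be studied over $k[x_1,\dots,x_n]/(x_1^{e_1},\dots,x_c^{e_c})$. This bears on the problem about tails of resolutions in \cite[\S 3]{ersa}.}
\end{rmk}

\section{Pure resolutions over a hypersurface}

\subsection{Admissible degree sequences}

\begin{df}
Let $\bd=(d_0<d_1<\cdots)$ be an infinite sequence of integers, and let $m\geq 0$ and $e\geq 2$.
\begin{itemize}
\item An $R$-module $M$ is \emph{pure of type} $\bd$ if $\beta^R_{i,j}(M)\neq 0$ exactly when $j=d_i$.
\item The sequence $\bd$ is \emph{$(m,e)$-admissible} if $d_{i+2}\geq d_i+e$ for all $i\geq0$, with equality for $i\geq m$.
\item The \emph{preperiod} of such a sequence is the least $s\geq 0$ such that $d_{i+2}=d_i+e$ for all $i\geq s$. Thus $s\leq m$.
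\end{itemize}
\end{df}

The next statement is a consequence of Eisenbud's theory of matrix factorizations and of his degree two operator \cite{eis}.

\begin{prop}\label{necessary}
Let $R=S/(f)$ be a hypersurface ring of degree $e$ and dimension $m$. If some $R$-module is pure of type $\bd$, then $\bd$ is $(m,e)$-admissible.
\end{prop}

\begin{pf}
Let $(F,\partial)$ be the minimal resolution of such a module. Its $m$-th syzygy is the sum of a free module and a nonzero maximal Cohen--Macaulay module without free summands. The minimal resolution of the latter comes from a matrix factorization of $f$ (\cite[Thm.~6.1]{eis}). Hence $d_{j+2}=d_j+e$ for $j\geq m$.

Lift the differentials to homogeneous matrices $\tilde\partial$ over $S$ and write $\tilde\partial^2=f\tilde t$. Then $\tilde t$ commutes with $\tilde\partial$, and reduces to a chain map with components $t_j:F_{j+2}\to F_j(-e)$. For $j\gg0$ the lifts are unique, since their entries have degree less than $e$. They therefore form the matrix factorization above, and $t_j$ is an isomorphism.

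Suppose that $d_{i+2}<d_i+e$ for some $i$. Then $t_i=0$ for degree reasons. So $(t_j)_{j\geq i}$ is a map of free resolutions $F_{\geq i+2}\to F_{\geq i}(-e)$ lifting the zero map, and is null-homotopic. By minimality $t_j\otimes k=0$ for all $j\geq i$, a contradiction.
\end{pf}

\subsection{Labelled spaces}\label{labelled}

For the rest of this section $k$ has characteristic zero, $m\geq 1$, and $A=k[y_1,\dots,y_m]$. We use the Pieri maps of \cite{efw} in the following form, which is proved in the Appendix.

\begin{prop}\label{pieri}
There are free $A$-modules $P(\lambda)$ generated in degree $0$, for $\lambda\in\mathbb{N}^m$, and $A$-linear maps $\pi_{\lambda\mu}:P(\lambda)\to P(\mu)$ of degree $|\mu|-|\lambda|$, for $\lambda\leq\mu$, with the following properties.
\begin{enumerate}
\item $P(\lambda)\neq 0$ if and only if $\lambda_1<\dots<\lambda_m$.
\item $\pi_{\lambda\lambda}=\id$, and $\pi_{\mu\nu}\pi_{\lambda\mu}=\pi_{\lambda\nu}$ for $\lambda\leq\mu\leq\nu$.
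\item $\pi_{\lambda\mu}=0$ if $\mu_i\geq\lambda_{i+1}$ for some $i$.
\item Let $\bp=(p_0\leq\dots\leq p_m)\in\mathbb{N}^{m+1}$, and let $\bp^{l}$ be obtained from $\bp$ by omitting $p_l$. Then
$$F(\bp):\qquad 0\longrightarrow P(\bp^m)\stackrel{\pi}{\longrightarrow}\cdots\stackrel{\pi}{\longrightarrow}P(\bp^1)\stackrel{\pi}{\longrightarrow}P(\bp^0)$$
is a resolution of a module of finite length, possibly zero.
\end{enumerate}
\end{prop}

\begin{df}
\begin{itemize}
\item A \emph{labelled space} of arity $r$ is a $k$-vector space with a finite basis, each basis vector $z$ having a \emph{label} $\lambda(z)\in\mathbb{N}^r$ and a \emph{weight} $w(z)\in\mathbb{Z}$. In a tensor product, labels are concatenated and weights are added.
\item A linear map $\varphi$ between labelled spaces of the same arity is \emph{increasing} if $\lambda(z)\leq\lambda(z')$ whenever $z'$ occurs in $\varphi(z)$.
\item An increasing map $\varphi$ is \emph{negligible} if, whenever $z'$ occurs in $\varphi(z)$, some entry of $\lambda(z)$ reappears in $\lambda(z')$ one place further to the left.
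\end{itemize}
\end{df}

For a labelled space $E$ of arity $m$ put $P(E)=\bigoplus_zP(\lambda(z))$, graded so that the summand of $z$ is generated in degree $w(z)-|\lambda(z)|$. An increasing map $\varphi$ with matrix $(\varphi_{z'z})$ induces the map $P(\varphi)$ with components $\varphi_{z'z}\,\pi_{\lambda(z)\lambda(z')}$. By Proposition \ref{pieri} (2) and (3), this defines a $k$-linear functor $P$ that sends negligible maps to zero. If $\varphi$ raises weights by $j$, then $P(\varphi)$ has degree $j$.

\subsection{The complex of a degree sequence}\label{construction}

Assume that $k$ contains a primitive $e$-th root of unity $\zeta$. Fix an $(m,e)$-admissible sequence $\bd$, with $d_0=0$ and preperiod $s$, such that
\begin{equation}\label{gap}
\textrm{for each } i<s, \qquad d_{i+1}-d_i=1 \quad\textrm{or}\quad d_{i+1}-d_i\geq e-1.
\end{equation}
Define intervals of integers
$$I_l=[d_l,\,d_l+e-1]\quad (0\leq l<s),\qquad I_l=[d_l,\,d_{l+1}-1]\quad (s\leq l\leq m).$$
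They have $e$ elements in the first case, and fewer than $e$ in the second.

Call $\{l,l+1\}$ a \emph{double block} if $e\geq 3$, $l<s$ and $d_{l+1}=d_l+1$. By admissibility, distinct double blocks are disjoint. A double block also satisfies $l+1<s$. Indeed $d_{s+1}>d_{s-1}+e$ by the minimality of $s$, and $d_{s+1}-d_s\leq e-1$, so $d_s-d_{s-1}\geq 2$. Each remaining element of $\{0,\dots,m\}$ forms a \emph{single block}. The blocks are ordered in the obvious way, and (\ref{gap}) gives
\begin{equation}\label{order}
\max I_{l-1}\leq\min I_l\qquad\textrm{whenever $l-1$ and $l$ lie in different blocks.}
\end{equation}

Each block has an ordered list of \emph{states}. The states of $\{l\}$ are the elements of $I_l$, in increasing order. The states of $\{l,l+1\}$ are the following elements of $I_l\times I_{l+1}$:
$$(d_l,d_l+1),\ (d_l,d_l+2),\ \dots,\ (d_l,d_l+e),\ (d_l+1,d_l+e),\ \dots,\ (d_l+e-1,d_l+e).$$
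We write $h^+$ for the successor of a state $h$, so that $|h^+|=|h|+1$. In the formulas below, \emph{any undefined basis vector stands for zero}.

\begin{df}
Let $b$ be a block, and let $H_b$ be the labelled space with basis the states $h$ of $b$, where $h$ has label $h$ and weight $|h|$.
\begin{itemize}
\item If $b=\{l\}$, let $C_l$ have a basis vector $c_h$ for each state $h$, with empty label and weight $|h|$. Define $\alpha:H_b\to C_l$ and $\gamma:C_l\to H_b$ by $\alpha(h)=c_h$ and $\gamma(c_h)=h$.
\item If $b=\{l,l+1\}$, then for each state $h=(u,v)$ let $C_l$ have basis vectors $g_{h,q}$, $u<q\leq v$, with label $q$, and let $C_{l+1}$ have basis vectors $r_{h,p}$, $u\leq p<v$, with label $p$. All these have weight $|h|$. Define
$$H_b\stackrel{\alpha}{\longrightarrow}C_{l+1}\stackrel{\delta}{\longrightarrow}C_l\stackrel{\gamma}{\longrightarrow}H_b$$
by
$$\alpha(h)=\sum_{u\leq p<v}r_{h,p},\qquad \delta(r_{h,p})=g_{h,p+1}-g_{h,p},\qquad \gamma(g_{h,q})=h.$$
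\item On each of these spaces, $\tau$ is the operator that replaces $h$ by $h^+$ in a basis vector, and $D$ multiplies a vector of weight $w$ by $\zeta^w$.
\end{itemize}
\end{df}

The maps $\alpha,\delta,\gamma$ preserve states and weights. The operator $\tau$ is increasing and raises weights by $1$, so $D\tau=\zeta\tau D$. On $H_b$ it changes the label, and on $C_l$ it preserves the label.

\begin{lem}\label{identities}
\begin{enumerate}
\item Each $C_l$ is a direct sum of strings $z,\tau z,\tau^2z,\dots$ consisting of $|I_l|$ basis vectors, where $w(z)-|\lambda(z)|=d_l$.
\item For a single block, $\alpha$ and $\gamma$ commute with $\tau$, $\gamma\alpha=\id$, and $\tau^e=0$.
\item For a double block, $\delta\tau=\tau\delta$. Moreover, for each state $h=(u,v)$:
\begin{enumerate}
\item $\delta\alpha(h)=g_{h,v}$;
\item $\gamma\delta(r_{h,p})$ is $h$ if $p=u$, and is zero otherwise;
\item $(\alpha\tau-\tau\alpha)(h)=r_{h^+,v}$;
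\item $(\tau\gamma-\gamma\tau)(g_{h,q})$ is $h^+$ if $h^+=(q,v)$, and is zero otherwise;
\item $\tau^eh$ is either zero or a state with first entry $v$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{pf}
The assertions about single blocks are clear, so consider a double block $\{l,l+1\}$. For $q\in I_{l+1}$, the states with $u<q\leq v$ are the $e$ consecutive ones from $(d_l,q)$ to $(q-1,d_l+e)$. These index both the string of the $g_{h,q}$ and the string of the $r_{h,q-1}$. On the first vectors of these strings, weight minus label is $d_l$ and $d_l+1=d_{l+1}$ respectively. This proves (1).

If $r_{h^+,p}$ is defined, both $\delta\tau$ and $\tau\delta$ send $r_{h,p}$ to $g_{h^+,p+1}-g_{h^+,p}$. Here we use that $g_{h,u}$ and $g_{h^+,u}$ are both zero. If $r_{h^+,p}$ is undefined, then so are $g_{h^+,p+1}$ and $g_{h^+,p}$, and both maps give zero.

Part (a) is a telescoping sum, and (b) follows from $g_{h,u}=0$. For (c), the only index $p$ that can be allowed for $h^+$ but not for $h$ is $v$. For (d), when $h^+$ exists, an index $q$ is allowed for $h$ but not for $h^+$ exactly when $h^+=(q,v)$. For (e), the operator $\tau^e$ sends $(d_l,v)$ to $(v,d_l+e)$ if $v<d_l+e$, and kills all the other states.
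\end{pf}

For $0\leq l\leq m$, let $E_l$ be the ordered tensor product of the spaces $H_b$ over all blocks, with the factor of the block containing $l$ replaced by $C_l$. It has arity $m$. We define $\partial:E_l\to E_{l-1}$ as follows, with the identity on the factors not mentioned.
\begin{itemize}
\item If $\{l-1,l\}$ is a block, then $\partial=\delta$.
\item If $l-1\in b$ and $l\in b'\neq b$, then $\partial=\alpha\otimes\gamma:H_b\otimes C_l\to C_{l-1}\otimes H_{b'}$.
\end{itemize}
These maps preserve weights and are increasing. This is clear for $\delta$. The map $\alpha\otimes\gamma$ replaces the last entry of a state of $b$ by the first entry of a state of $b'$, which is no smaller by (\ref{order}). The only other changes in the label come from double blocks, and have the form $u\mapsto p\geq u$ or $q\mapsto v\geq q$.

Finally, define on each $E_l$ the increasing operators
$$X_b=D\otimes\dots\otimes D\otimes\tau\otimes\id\otimes\dots\otimes\id,\qquad X=\sum_bX_b,$$
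where $\tau$ acts on the factor of the block $b$. Put $G_l=P(E_l)$ and $R_0=A[x]/(x^e)$.

\begin{prop}\label{complex}
With differential $P(\partial)$, and with $x$ acting by $P(X)$, the modules $G_l$ form a complex $G$ of graded $R_0$-modules.
\end{prop}

\begin{pf}
The maps $P(\partial)$ and $P(X)$ have degrees $0$ and $1$. It suffices to show that $\partial^2$, $\partial X-X\partial$ and $X^e$ are negligible. We number the places of a label from $1$ to $m$.

Consider first a composite $\partial^2$. For a single block $\{l\}$, the map $E_{l+1}\to E_l\to E_{l-1}$ acts on the factor of that block by $\gamma\alpha=\id$. The corresponding entry is at place $l+1$ in the source and at place $l$ in the target. For a double block $\{l,l+1\}$ there are two composites. By Lemma \ref{identities} (3a), the map $E_{l+2}\to E_l$ moves the entry $v$ from place $l+2$ to place $l+1$. By (3b), each nonzero term of $E_{l+1}\to E_{l-1}$ moves the entry $u$ from place $l+1$ to place $l$.

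Next, $\partial$ preserves the weight of each tensor factor, so it commutes with the operators $D$. By the lemma, the only nonzero terms of $\partial X_b-X_b\partial$ come from (3c) and (3d), for a double block $b=\{l,l+1\}$. In (3c), the entry $v$ moves from place $l+2$ to place $l+1$. In (3d), the entry $q$ moves from place $l+1$ to place $l$.

Lastly, $X_{b'}X_b=\zeta X_bX_{b'}$ for $b<b'$, so $X^e=\sum_bX_b^e$ by Lemma \ref{qbinomial}. Since $D^e=\id$, the operator $X_b^e$ is $\tau^e$ on one factor and the identity on the others. It is zero or negligible by Lemma \ref{identities} (1), (2) and (3e).
\end{pf}

\begin{prop}\label{acyclic}
We have $\mathrm{H}_l(G)=0$ for $l>0$, and $\mathrm{H}_0(G)$ has finite length.
\end{prop}

\begin{pf}
We may forget the action of $x$. As $\partial$ preserves states, $G$ is then a finite direct sum of complexes $G(\bp)$, one for each choice of a state in every block. Here $\bp\in\mathbb{N}^{m+1}$ is the concatenation of the chosen states. It is weakly increasing by (\ref{order}).

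Fix $\bp$. Let $z_l\in E_l$ be the tensor product of the chosen states, in which the state $h$ of the block containing $l$ is replaced by
\begin{itemize}
\item $\alpha(h)$, if $l$ is the largest element of its block;
\item $g_{h,v}$, if $l$ is the smaller element of a double block and $h=(u,v)$.
\end{itemize}
Sending a single basis vector with label $\bp^l$ and weight $|\bp|$ to $z_l$ is an increasing map. It induces $\iota_l:P(\bp^l)\to G(\bp)_l$. The definition of $\gamma$ and Lemma \ref{identities} (3a) give $\partial z_l=z_{l-1}$. Hence the $\iota_l$ form a chain map $\iota:F(\bp)\to G(\bp)$.

One component of $\iota_l$ is the identity, namely the one corresponding to $c_h$, $r_{h,u}$ or $g_{h,v}$. So $\iota$ is injective, and its cokernel consists of the summands corresponding to $r_{h,p}$ and $g_{h,p}$ with $u<p<v$, for the various double blocks. A differential $\alpha\otimes\gamma$ between different blocks sends each basis vector belonging to $\bp$ to $z_{l-1}$, and the label of that basis vector is at most $\bp^{l-1}$. It therefore factors through $\iota_{l-1}$, and vanishes on the cokernel. Within a double block, the differential of the cokernel is induced by $r_{h,p}\mapsto g_{h,p+1}-g_{h,p}$, with $g_{h,v}$ omitted. This map is triangular with $-\id$ on the diagonal, hence invertible.

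Thus $\iota$ is a quasi-isomorphism, and we conclude by Proposition \ref{pieri} (4).
\end{pf}

\begin{prop}\label{terms}
For each $l$ there is an integer $b_l>0$ such that
$$G_l/(y_1,\dots,y_m)G_l\simeq\big(k[x]/(x^{|I_l|})\big)(-d_l)^{b_l}$$
as graded $k[x]$-modules.
\end{prop}

\begin{pf}
For $\lambda\neq\mu$ the map $\pi_{\lambda\mu}$ has positive degree, so it vanishes modulo $(y_1,\dots,y_m)$. Only the label-preserving part of $X$ survives. This is $X_b$, for the block $b$ containing $l$. Once the states of the other blocks are fixed, $X_b$ is a nonzero multiple of the operator $\tau$ on $C_l$. The isomorphism now follows from Lemma \ref{identities} (1). Choosing the first state in each block gives a basis vector of $E_l$ with the strictly increasing label $(d_0,\dots,\widehat{d_l},\dots,d_m)$, so $b_l>0$.
\end{pf}

\section{Existence theorems}

\begin{thm}\label{existence}
Let $R$ be any hypersurface ring of degree $e$ and dimension $m$ over a field of characteristic zero. Let $\bd$ be an $(m,e)$-admissible sequence with preperiod $s$. Suppose that for each $i<s$ the gap $d_{i+1}-d_i$ is either $1$ or at least $e-1$. Then there is an $R$-module of finite length that is pure of type $\bd$.
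\end{thm}

\begin{pf}
By Corollary \ref{transport} it suffices to treat $R=R_0=k[x,y_1,\dots,y_m]/(x^e)$. Twisting, we may assume $d_0=0$. If $m=0$, take $k[x]/(x^{d_1})$. Restriction of scalars along a finite extension of $k$ multiplies Betti tables by the degree of the extension. So we may assume that $m\geq 1$ and that $k$ contains a primitive $e$-th root of unity.

Let $G$ be the complex of \S\ref{construction}. By Propositions \ref{complex} and \ref{acyclic}, it is a resolution by $R_0$-modules of the finite length module $M=\mathrm{H}_0(G)$. Hence there is a spectral sequence of graded vector spaces
$$\mathrm{E}^1_{l,j}=\Tor^{R_0}_j(G_l,k)\ \Longrightarrow\ \Tor^{R_0}_{l+j}(M,k).$$
The sequence $y_1,\dots,y_m$ is regular on $R_0$ and on $G_l$. So the Betti table of $G_l$ over $R_0$ is that of the module in Proposition \ref{terms} over $k[x]/(x^e)$.

For $l<s$ that module is free of rank $b_l$, with generators in degree $d_l$. For $l\geq s$ its minimal resolution has differentials alternating between $x^{d_{l+1}-d_l}$ and $x^{e-(d_{l+1}-d_l)}$. The terms then have rank $b_l$, with generators in degrees
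$$d_l,\quad d_{l+1},\quad d_l+e=d_{l+2},\quad d_{l+1}+e=d_{l+3},\quad\dots$$
In both cases $\mathrm{E}^1_{l,j}$ is concentrated in internal degree $d_{l+j}$. The differentials of the spectral sequence preserve internal degree and lower $l+j$ by one, so they all vanish. Therefore $\Tor_i^{R_0}(M,k)$ is concentrated in degree $d_i$, and has dimension
$$b_i\quad (i<s),\qquad\qquad b_s+\dots+b_{\min(i,m)}\quad (i\geq s).$$
These numbers are positive, so $M$ is pure of type $\bd$.
\end{pf}

\begin{cor}\label{cubics}
Let $R$ be any cubic hypersurface ring of dimension $m$ over a field of characteristic zero. For an infinite sequence $\bd=(d_0<d_1<\cdots)$ the following are equivalent.
\begin{enumerate}
\item Some $R$-module is pure of type $\bd$.
\item Some $R$-module of finite length is pure of type $\bd$.
\item $d_{i+2}\geq d_i+3$ for all $i$, with equality for $i\geq m$.
\end{enumerate}
\end{cor}

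\begin{pf}
For $e=3$ every gap is either $1$ or at least $e-1$. Apply Proposition \ref{necessary} and Theorem \ref{existence}.
\end{pf}

The same proof applies to quadrics, with $2$ in place of $3$; compare \cite{sv}.

\begin{cor}
Let $R$ be any hypersurface ring of degree $e$ over a field of characteristic zero, and let $0<a<e$. There is an $R$-module of finite length that is pure of type $(0,a,e,e+a,2e,2e+a,\dots)$.
\end{cor}

\begin{pf}
This is the case $s=0$ of Theorem \ref{existence}.
\end{pf}

\begin{ex}\emph{Take $m=2$, $e=3$ and $\bd=(0,1,3,5,6,8,9,\dots)$, which has preperiod $2$. The blocks are $\{0,1\}$, with states $(0,1),(0,2),(0,3),(1,3),(2,3)$, and $\{2\}$, with states $3,4$. For $\lambda_1\leq\lambda_2$ the module $P(\lambda_1,\lambda_2)$ has rank $\lambda_2-\lambda_1$. Hence
$$b_0=\sum_{q=1}^3\sum_{j=3}^4(j-q)=9,\qquad b_1=\sum_{p=0}^2\sum_{j=3}^4(j-p)=15,\qquad b_2=1+2+3+2+1=9.$$
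We obtain a module with Hilbert series $9+12t+9t^2$ and minimal resolution
$$R_0^9\longleftarrow R_0(-1)^{15}\longleftarrow R_0(-3)^9\longleftarrow R_0(-5)^9\longleftarrow R_0(-6)^9\longleftarrow\cdots.$$
A multiple of this Betti table occurs over every plane cubic in characteristic zero.}
\end{ex}

\section{Appendix: Pieri maps}

We prove Proposition \ref{pieri}. The material is known (\cite{efw,sw,ss}); the point is to fix a normalization in which all the maps commute.

Write $A=\mathrm{Sym}(V)$, with $\dim V=m$. For a strictly increasing $\lambda\in\mathbb{Z}^m$, let $V(\lambda)$ be the irreducible rational representation of $GL(V)$ with highest weight $(1-\lambda_1,\dots,m-\lambda_m)$, and put $P(\lambda)=A\otimes V(\lambda)$. For all other $\lambda$ put $P(\lambda)=0$. This gives (1). Write $\lambda\prec\mu$ if
$$\lambda_1\leq\mu_1<\lambda_2\leq\mu_2<\dots<\lambda_m\leq\mu_m.$$
If $\lambda\prec\nu$ and $\lambda\leq\mu\leq\nu$, then $\lambda\prec\mu\prec\nu$. We use two standard facts, in which ``map'' means $A$-linear and $GL(V)$-equivariant map.
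\begin{itemize}
\item \emph{Pieri's rule.} For strictly increasing $\mu$ we have $P(\mu)=\bigoplus_{\lambda\prec\mu}V(\lambda)$, with $V(\lambda)$ in degree $|\mu|-|\lambda|$. So the space of maps $P(\lambda)\to P(\mu)$ has dimension one if $\lambda\prec\mu$, and is zero otherwise.
\item \emph{Olver's nonvanishing theorem} (see \cite[\S 1]{sw} or \cite[\S 1.3]{ss}). If $\lambda\leq\mu\leq\nu$ and $\lambda\prec\nu$, a composite of nonzero maps $P(\lambda)\to P(\mu)\to P(\nu)$ is nonzero.
\end{itemize}
These are usually stated for partitions; the general case follows by twisting with a power of the determinant.\\

\noindent \textbf{Construction of the maps.} Let $Y$ be the set of strictly increasing elements of $\mathbb{N}^m$, and let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\mathbb{Z}^m$. By induction on $|\nu|$ we construct maps $\pi_{\mu\nu}$, for $\mu\leq\nu$ in $Y$, that satisfy (2) and are nonzero when $\mu\prec\nu$.

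Let $J=\{i:\nu-\epsilon_i\in Y\}$ and $\kappa=\nu-\sum_{i\in J}\epsilon_i$. Then $\kappa\in Y$ and $\kappa\prec\nu$. By the two facts above, we can choose nonzero maps $\varphi_i:P(\nu-\epsilon_i)\to P(\nu)$, for $i\in J$, such that all the composites $\varphi_i\pi_{\kappa,\nu-\epsilon_i}$ equal the same nonzero map. For distinct $i,j\in J$ put $\rho=\nu-\epsilon_i-\epsilon_j$. The maps $\varphi_i\pi_{\rho,\nu-\epsilon_i}$ and $\varphi_j\pi_{\rho,\nu-\epsilon_j}$ lie in a space of dimension one, and have the same nonzero composite with $\pi_{\kappa\rho}$. Hence they are equal.

Now let $\mu\in Y$ with $\mu\leq\nu$ and $\mu\neq\nu$. The least $i$ with $\mu_i<\nu_i$ belongs to $J$, so we may put
$$\pi_{\mu\nu}=\varphi_i\,\pi_{\mu,\nu-\epsilon_i}\qquad\textrm{for any } i\in J \textrm{ with } \mu_i<\nu_i.$$
By the previous paragraph this does not depend on $i$. With $\pi_{\nu\nu}=\id$, property (2) follows by induction, and the nonvanishing follows from Olver's theorem.

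We set $\pi_{\mu\nu}=0$ if $\mu$ or $\nu$ is not in $Y$. Property (2) persists. Indeed, if $\lambda\prec\nu$, all three tuples in (2) lie in $Y$, and otherwise every map $P(\lambda)\to P(\nu)$ is zero. Property (3) holds by Pieri's rule.\\

\noindent \textbf{Exactness.} It remains to prove (4). If $p_l=p_{l+1}$ for some $l$, then all the terms of $F(\bp)$ vanish except possibly $P(\bp^{l+1})$ and $P(\bp^l)$, and the map between these is the identity.

Otherwise $F(\bp)$ is the pure resolution of \cite[\S 3]{efw}, and we recall the argument. Put $K_0=(-\infty,p_0]$ and $K_j=(p_{j-1},p_j]$ for $1\leq j\leq m$. Let $Z_l$ be the sum of the $V(\lambda)$ such that $\lambda$ has one entry in each $K_j$ with $j\neq l$, and put $Z_{m+1}=0$. Pieri's rule gives $P(\bp^l)=Z_l\oplus Z_{l+1}$. The differential $P(\bp^l)\to P(\bp^{l-1})$ kills $Z_{l+1}$ by Schur's lemma, and maps $Z_l$ isomorphically onto $Z_l$ by Olver's theorem. So $F(\bp)$ resolves $Z_0$, which is finite dimensional because $K_1,\dots,K_m$ are bounded. \hfill$\Box$

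\end{document}
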